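\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Frai}{Fra\"{\i}ss\'e}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ov}{\overline}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Normal subgroups of automorphism groups of generic nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $c\ge2$. We construct a generic $p$-group $G$ of class $c$, which for $p>c$ is the \Frai\ limit studied by Baudisch. Let $N$ be the group of automorphisms that fix the centre pointwise, and $S$ the solvable group of automorphisms that act as scalars on $G/[G,G]$. We prove that every element of $N$ is a product of twelve conjugates of any given $g\in N\setminus S$. Hence $N/(N\cap S)$ is simple, and every normal subgroup of $\Aut(G)$ lies in $S$ or contains $N$. The same holds for the generic $c$-nilpotent graded Lie algebra over any countable field. The main tool is a version of the theorem of Tent and Ziegler that does not need stationarity. We also show that $\Aut(G)$ has ample generics.
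\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a \Frai\ limit. A basic problem about $\Aut(\Omega)$ is to find its normal subgroups. Building on a category argument of D.~Lascar \cite{Las92}, D.~Macpherson and K.~Tent \cite{MT11} proved simplicity for transitive free amalgamation limits in relational languages, other than the pure set. K.~Tent and M.~Ziegler \cite{TZ13} introduced stationary independence relations as a general setting for this argument. For later developments see \cite{EGT16,Li19,CKT21,BSWY26}.

A.~Baudisch \cite{Bau16} defined free amalgamation in languages with function symbols and showed that it gives a stationary independence relation. His examples are the generic $c$-nilpotent graded Lie algebras, and the generic $c$-nilpotent groups of exponent $p>c$ of \cite{Mai89,Bau04}. With a theorem of I.~M\"uller \cite{Mue16} he concluded that their automorphism groups are universal. Much is now known about the theories of these structures \cite{DMRS23,DMRS26}. To our knowledge the normal subgroups of their automorphism groups have not been determined, even for $c=2$.

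These automorphism groups are not simple. They act on the centre $Z$ of the structure, and the kernel $N$ of this action is a large closed normal subgroup. The theorem of Tent and Ziegler says nothing about $N$. Its elements do not move maximally, and after naming $Z$ there is no stationary independence relation (Remark \ref{nostat}). We prove the following.

\begin{main}
Let $c\ge2$. Let $\Omega$ be the generic $c$-nilpotent graded Lie algebra over a countable field, or the generic $p$-group of class $c$ for an arbitrary prime $p$. Let $N$ be the pointwise stabilizer of the centre $Z$ in $\Aut(\Omega)$. Let $S$ be the solvable group of automorphisms that act as scalars on $\Omega/[\Omega,\Omega]$.
\begin{enumerate}
\item If $g\in N\setminus S$, then every element of $N$ is a product of twelve $N$-conjugates of $g$. In particular $N/(N\cap S)$ is an infinite simple group.
\item Every normal subgroup of $\Aut(\Omega)$ is contained in $S$ or contains $N$.
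\item $\Aut(\Omega)/N\cong\GL(Z)$.
\end{enumerate}
\end{main}

The normal subgroups of $\GL(Z)$ are known by work of A.~Rosenberg \cite{Ros58}. For Lie algebras $S$ is the multiplicative group of the field and is central, so the list of normal subgroups is complete. For groups $S$ is nilpotent-by-cyclic, and we do not classify the normal subgroups inside it.

In Chapter 3 we prove a general theorem on products of conjugates. Its category argument follows \cite{Las92,TZ13}. We replace stationarity by two properties of disjoint sets, and we ask of the automorphism only that it moves suitable sets off themselves. The first of the two properties is modelled on G.~Conant's freedom axiom \cite{Con17}. Amalgamations like the second occur in the proofs of NSOP$_4$ in \cite{Con17,DMRS23}.

Chapter 4 contains the facts on graded Lie algebras. They rest on the normal form in amalgamated products, which goes back to A.~I.~Shirshov \cite{Shi62}; see \cite{DMRS26} for its use in this context. In Chapter 5 we construct the generic groups for all primes, whereas the papers above assume $p>c$. Amalgams of finite $p$-groups were first studied by G.~Higman \cite{Hig64}. For results related to Theorem \ref{gramal} on the Zassenhaus filtration of amalgamated products see \cite{LMW26}. The Main Theorem is proved in Chapter 6.

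In the last chapter we show that partial automorphisms of a finite structure extend to automorphisms of a unitriangular group or Lie algebra of the same class. This gives ample generics. The proof combines G.~Birkhoff's triangular representation \cite{Bir37} with the argument that P.~Hall used for his universal group \cite{Hal59}.

\section{Free amalgamation}

We fix $c\ge1$. The following three kinds of structures are said to have \emph{length} $c$.

\begin{definition}\
\begin{description}
\item[L] Graded Lie algebras $A=A_1\oplus\dots\oplus A_c$ over a fixed countable field $K$.
\item[R] Graded restricted Lie algebras $A=A_1\oplus\dots\oplus A_c$ over $K=\F_p$. The $p$-map sends $A_i$ into $A_{pi}$.
\item[G] \emph{Filtered groups}: groups $A$ with subgroups $A=A_1\supseteq A_2\supseteq\cdots$ such that $[A_i,A_j]\subseteq A_{i+j}$ and $A_i^p\subseteq A_{pi}$.
\end{description}
In all cases $A_i$ is trivial for $i>c$, and homomorphisms map $i$-th terms into $i$-th terms.
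\end{definition}

By an \emph{algebra} we mean a structure of kind {\bf L} or {\bf R}. Subalgebras are graded, and subgroups carry the induced filtration. Finitely generated algebras are finite-dimensional. Filtered groups are nilpotent of bounded exponent, hence uniformly locally finite. For $p>c$ they are exactly the groups of exponent $p$ with a Lazard series considered in \cite{Bau16}.

If $A$ is a filtered group, then commutators and $p$-th powers make
\[\ov A=\bigoplus_i A_i/A_{i+1}\]
an algebra of kind {\bf R} \cite{Laz54}. For an algebra we put $\ov A=A$. In both cases a homomorphism $f$ induces a homomorphism $\ov f$, and $f$ is an embedding if and only if $\ov f$ is injective. The last term $A_c=\ov A_c$ is a central $K$-vector space.

\begin{definition}[\cite{Bau16}]
Let $B$ be a common substructure of $A$ and $C$. The \emph{free amalgam} $A\otimes_BC$ is the pushout of $A$ and $C$ over $B$ among the structures of the given kind and length.
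\end{definition}

The pushout always exists. For algebras, take the pushout among all (restricted) Lie algebras. It is graded, and we factor out the components of degree greater than $c$. For groups, take the amalgamated free product. Give it the smallest series that satisfies the two conditions in {\bf G} and whose $i$-th term contains $A_i$ and $C_i$, and factor out the term of index $c+1$. Theorems \ref{nf} and \ref{gramal} show that $A$ and $C$ embed into $A\otimes_BC$.

\begin{fact}[\Frai]
Let $\mathcal K$ be a countable class of finitely generated structures with the hereditary, joint embedding and amalgamation properties. Up to isomorphism there is a unique countable structure $\Omega$ with age $\mathcal K$ such that, for all $B\subseteq A$ in $\mathcal K$, every embedding of $B$ into $\Omega$ extends to $A$.
\end{fact}

We call $\Omega$ the \emph{generic} structure of the class.

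\section{Independence without stationarity}

Let $\Omega$ be a countable set and $N$ a closed subgroup of its symmetric group. We write $g^a=a^{-1}ga$, and $N_A$ for the pointwise stabilizer of $A$. We assume that an $N$-invariant family of subsets of $\Omega$, called \emph{closed sets}, is given with the following properties.
\begin{itemize}
\item The closed sets cover $\Omega$, and $N_A$ is open for each closed $A$.
\item Any two closed sets $A$, $B$ lie in a smallest closed set $AB$.
\item There is a least closed set $Z$, and $N_Z=N$.
\end{itemize}
We also assume that $N$ acts on a second set $\ov\Omega$, and that each closed set $A$ has an associated subset $\ov A\subseteq\ov\Omega$. The map $A\mapsto\ov A$ preserves inclusions and commutes with the action of $N$. We say that $A$ and $B$ are \emph{disjoint over} $E$ if $E\subseteq A\cap B$ and $\ov A\cap\ov B=\ov E$. In this chapter $A,\dots,F,P,Q,X,Y$ denote closed sets.

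\begin{definition}\label{freeind}
A relation $A\ind_EC$ that depends only on $AE$, $E$ and $CE$ is a \emph{free independence relation} if it has the following properties.
\begin{description}
\item[Inv] It is invariant under $N$.
\item[Sym] $A\ind_EC$ implies $C\ind_EA$.
\item[Mon] $A\ind_ECD$ implies $A\ind_EC$ and $A\ind_{EC}D$.
\item[Trans] $A\ind_EC$ and $A\ind_{EC}D$ imply $A\ind_ECD$.
\item[Ex] For all $A,E,C$ there is $a\in N_E$ with $aA\ind_EC$.
\item[Int] If $A\ind_EC$, then $AE$ and $CE$ are disjoint over $E$.
\item[Free] If $P$ and $Q$ are both disjoint from $B$ over $E$, and $P\ind_BQ$, then $P\ind_EQ$.
\item[Am] Let $P\ind_EQ$ and $a\in N_E$. Suppose that $B$ and $P$ are disjoint over $E$, and that $aB$ and $Q$ are disjoint over $E$. Then there are $b\in N_P$ and $b'\in N_Q$ such that $b$ and $b'a$ agree on $B$.
\end{description}
\end{definition}

\begin{definition}
An element $g\in N$ is \emph{separating} if for all $D\subseteq F$ there is $b\in N_D$ with
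\[\ov{bF}\cap g\,\ov{bF}=\ov D\cap g\ov D.\]
\end{definition}

Inverses and conjugates of separating elements are separating. For the rest of the chapter we fix a free independence relation.

\begin{lemma}\label{one}
Let $g$ be separating, $E\subseteq A$, and $C$ arbitrary. There is an $N_E$-conjugate $h$ of $g$ such that
\begin{enumerate}
\item $(hA)E$ and $A$ are disjoint over $E$,
\item $\ov A\cap h^{-1}\ov E\subseteq\ov E$,
\item $hA\ind_AC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=E(g^{-1}E)$. By {\bf Ex} some image of $A$ under $N_E$ is independent from $D$ over $E$. Since $g$ is separating, we can move this image over $D$ and obtain $a\in N_E$ such that $A'=aA$ and $F=A'D$ satisfy
\[A'\ind_ED\qquad\text{and}\qquad\ov F\cap g\ov F\subseteq\ov D.\]
By {\bf Int} we have $\ov{A'}\cap\ov D=\ov E$. As $(gA')E\subseteq gF$, it follows that
\[\ov{(gA')E}\cap\ov{A'}\subseteq\ov D\cap\ov{A'}=\ov E
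\qquad\text{and}\qquad
\ov{A'}\cap g^{-1}\ov E\subseteq\ov{A'}\cap\ov D=\ov E.\]
So $g^a$ satisfies (1) and (2). By {\bf Ex} choose $b\in N_A$ with $bg^aA\ind_AC$. Then $h=bg^ab^{-1}$ satisfies all three conditions.
\end{proof}

\begin{lemma}\label{two}
Let $g_1,g_2$ be separating. For all $A,E,C$ there are $N_E$-conjugates $h_1,h_2$ of $g_1,g_2$ with $h_2h_1A\ind_EC$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $C$ contain $E$. Lemma \ref{one} for $g_1$ and $A$ gives $h_1$. Put $B=(h_1A)E$. By (3) and {\bf Int} we have $\ov B\cap\ov C\subseteq\ov A$. Hence by (1) the sets $B$ and $C$ are disjoint over $E$.

Lemma \ref{one} for $g_2$ and $B$ gives $h_2$ such that $B'=(h_2B)E$ is disjoint from $B$ over $E$ and $B'\ind_BC$. By {\bf Free} we get $B'\ind_EC$. Finally $h_2h_1A\subseteq B'$.
\end{proof}

\begin{theorem}\label{twelve}
Suppose there is a free independence relation, and let $g\in N$ be separating. Then every element of $N$ is a product of twelve conjugates of $g$.
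\end{theorem}

\begin{proof}
Consider the continuous map
\[\varphi:N^6\to N,\qquad\varphi(u_1,\dots,u_6)=g^{u_6}\cdots g^{u_1}.\]

\begin{description}
\item[Claim] For every non-empty open $U\subseteq N^6$ the set $\varphi(U)$ is dense in some non-empty open $O\subseteq N$. For $U=N^6$ we can take $O=N$.
\end{description}

First we deduce the theorem. By the Claim, preimages under $\varphi$ of closed nowhere dense sets are nowhere dense. By Baire's theorem $\varphi(U)$ is therefore non-meagre for each non-empty open $U$. Since $\Phi=\varphi(N^6)$ is dense, it follows that $\Phi$ meets every non-empty open set in a non-meagre set. As $\Phi$ is analytic, it has the Baire property, so it is comeagre. For $f\in N$ the sets $\Phi$ and $f\Phi^{-1}$ intersect. Thus $f\in\Phi\Phi$.

To prove the Claim we may assume $U=u_1N_X\times\dots\times u_6N_X$. Put $g_i=g^{u_i}$. The product $g_6\cdots g_1$ remains in $\varphi(U)$ when each factor is conjugated by an element of $N_X$. All conjugations below are of this kind.

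\medskip
\emph{Step 1: the open set $O$.} Define $X_6=X$ and $X_{i-1}=X_i(g_i^{-1}X_i)$. Put $Y_0=X_0$. Given $Y_{i-1}\supseteq X_{i-1}$, use {\bf Ex} to choose $b\in N_{Y_{i-1}}$ such that $Y_i=bg_iY_{i-1}$ satisfies
\[Y_i\ind_{Y_{i-1}}Y_0\cdots Y_{i-1}.\]
Then $Y_i\supseteq bX_i=X_i$. We replace $g_i$ by $bg_ib^{-1}$. Now $g_iY_{i-1}=Y_i$, and all $Y_i$ contain $X$. Induction with {\bf Mon}, {\bf Sym} and {\bf Trans} gives
\begin{equation}\label{markov}
Y_0\cdots Y_j\ind_{Y_j}Y_j\cdots Y_6\qquad(0\le j\le6).
\end{equation}
Let $O$ be the set of $f\in N$ that agree with $g_6\cdots g_1$ on $Y_0$. If $X=Z$, then all $Y_i$ equal $Z$ and $O=N$.

Fix $f\in O$ and $A_0\supseteq Y_0$, and put $A_6=fA_0$. We have to find $N_X$-conjugates $h_i$ of the $g_i$ such that $h_6\cdots h_1$ agrees with $f$ on $A_0$. Each $h_i$ will be conjugate to $g_i$ over $Y_{i-1}Y_i$, so it will agree with $g_i$ on $Y_{i-1}$.

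\medskip
\emph{Step 2: the outer factors.} Put $Y^-=Y_0Y_1Y_2$ and $Y^+=Y_4Y_5Y_6$. Apply Lemma \ref{two} over $Y^+$ to $g_6^{-1},g_5^{-1}$, and then over $Y^-$ to $g_1,g_2$. We obtain $h_6,h_5,h_1,h_2$ such that $A_4=h_5^{-1}h_6^{-1}A_6$ and $A_2=h_2h_1A_0$ satisfy
\[A_4\ind_{Y^+}Y^-Y_3\qquad\text{and}\qquad A_2\ind_{Y^-}Y_3Y^+A_4.\]
By (\ref{markov}) we have $Y^-\ind_{Y_3}Y^+$. With $Y^-\ind_{Y_3Y^+}A_4$ this gives $Y^-\ind_{Y_3}Y^+A_4$. With $A_2\ind_{Y_3Y^-}Y^+A_4$ we then get
\begin{equation}\label{ends}
A_2\ind_{Y_3}A_4.
\end{equation}
In the same way $Y_3\ind_{Y_2}Y^-$ and $Y_3\ind_{Y^-}A_2$ give $Y_3\ind_{Y_2}A_2$. Symmetrically $Y_3\ind_{Y_4}A_4$. So by {\bf Int}
\begin{equation}\label{meet}
\ov{A_2}\cap\ov{Y_2Y_3}=\ov{Y_2}\qquad\text{and}\qquad\ov{A_4}\cap\ov{Y_3Y_4}=\ov{Y_4}.
\end{equation}

\medskip
\emph{Step 3: the inner factors.} Put $P=A_2Y_3$ and $Q=A_4Y_3$. Lemma \ref{one} for $g_3$ and $Y_2Y_3\subseteq P$ gives $h_3$. We check that $B=h_3A_2$ is disjoint from $P$ over $Y_3$. Let $y\in\ov B\cap\ov P$. By (1) we have $y\in\ov{Y_2Y_3}$. By (2) also $h_3^{-1}y\in\ov{Y_2Y_3}$. Since $h_3^{-1}y\in\ov{A_2}$, equation (\ref{meet}) gives $h_3^{-1}y\in\ov{Y_2}$. Hence $y\in\ov{Y_3}$.

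In the same way Lemma \ref{one} for $g_4^{-1}$ and $Y_3Y_4\subseteq Q$ gives $h_4$ such that $B'=h_4^{-1}A_4$ is disjoint from $Q$ over $Y_3$. Put
\[a=(h_6h_5h_4)^{-1}f\,(h_3h_2h_1)^{-1}.\]
Then $aB=B'$, and $a\in N_{Y_3}$ because $f\in O$. By (\ref{ends}) and {\bf Am} there are $b\in N_P$ and $b'\in N_Q$ with $b=b'a$ on $B$. Let $h_3'=bh_3b^{-1}$ and $h_4'=b'h_4b'^{-1}$. For $x\in A_0$ we have $h_2h_1x\in P$ and $(h_6h_5)^{-1}fx\in Q$. Therefore
\[h_3'h_2h_1x=bh_3h_2h_1x=b'h_4^{-1}(h_6h_5)^{-1}fx=h_4'^{-1}(h_6h_5)^{-1}fx.\]
So $h_6h_5h_4'h_3'h_2h_1$ agrees with $f$ on $A_0$, as required.
\end{proof}

\section{Graded Lie algebras}

This chapter applies to both kinds {\bf L} and {\bf R}. We write $U(A)$ for the enveloping algebra of $A$, restricted in case {\bf R}. It is graded. PBW refers to the Poincar\'e--Birkhoff--Witt theorem in the corresponding form.

\begin{theorem}\label{nf}
Let $B$ be a common subalgebra of $A$ and $C$, and let $D=A\otimes_BC$.
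\begin{enumerate}
\item $A$ and $C$ embed into $D$ and intersect there in $B$.
\item If $P\subseteq A$ and $Q\subseteq C$ are subalgebras with $P\cap B=Q\cap B=E$, then the natural map $P\otimes_EQ\to D$ is injective.
\item Let $(x_k)$ in $A$ and $(w_l)$ in $C$ be families of homogeneous elements, each linearly independent modulo $B$. Then the brackets $[x_k,w_l]$ with $\deg x_k+\deg w_l\le c$ are linearly independent modulo $A+C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a homogeneous basis $X_B$ of $B$. Extend it by $X_A$ and by $X_C$ to homogeneous bases of $A$ and of $C$. Well-order $X=X_A\cup X_B\cup X_C$ so that the elements of $X_B$ come last. Let $L$ be the pushout among all (restricted) Lie algebras. Then $U(L)$ is the associative algebra with generators $X$ and rewriting rules
\[xy\to yx+[x,y]\qquad(x>y,\text{ both in $A$ or both in $C$}),\]
together with $x^p\to x^{[p]}$ in case {\bf R}.

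In every overlap of two rules all letters belong to one of $A$ and $C$. This is clear for overlaps that involve a power $x^p$. Consider an overlap $xyz$ with $x>y>z$. If $y\in X_A$, then $x,z\in A$, and similarly for $C$. If $y\in X_B$, then $x\in X_B$, and all three letters lie in a factor that contains $z$. So all overlaps are resolvable, by PBW for $A$ and for $C$. By the Diamond Lemma \cite{Ber78} the irreducible words form a basis of $U(L)$.

Since $L\subseteq U(L)$, we may identify $D$ with a subspace of $U(L)$, namely the sum of the components of $L$ of degree at most $c$. Single letters are irreducible, which gives (1). For (2), choose $X_B$ to contain a basis of $E$. Choose $X_A$ and $X_C$ to contain bases of $P$ and $Q$ modulo $E$. Then irreducible words for $P,E,Q$ are irreducible words for $A,B,C$. For (3), choose $X_A$ and $X_C$ to contain the two families. The words $x_kw_l$ and $w_lx_k$ are irreducible, distinct, and of length two.
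\end{proof}

In particular the finite-dimensional algebras have a generic limit $M$. For kind {\bf L} this is the theorem of Baudisch \cite{Bau16}.

For a graded vector space $V=V_0\oplus\dots\oplus V_c$ let $\un(V)$ be the algebra whose $i$-th component consists of the endomorphisms of degree $i$, for $1\le i\le c$. An \emph{$A$-module} is such a space with a homomorphism $A\to\un(V)$. For $0\le d\le c$, shift the degrees of $U(A)$ by $d$ and factor out the components of degree greater than $c$. We denote this module by $V(A,d)$. Direct sums of such modules are called \emph{free}. Since $A\subseteq U(A)$, the module $V(A,0)$ is faithful.

\begin{lemma}\label{freemod}
A free $A$-module is free over every subalgebra of $A$. Two finite-dimensional free $A$-modules are isomorphic if their homogeneous components have the same dimensions.
\end{lemma}

\begin{proof}
By PBW, $U(A)$ has a homogeneous basis as a left $U(B)$-module for every subalgebra $B$. This gives the first assertion. The number of summands $V(A,d)$ in a free module $V$ is determined by $\dim V_d$ and the numbers of summands $V(A,d')$ with $d'<d$. This gives the second.
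\end{proof}

\begin{lemma}\label{generic}\
\begin{enumerate}
\item $M$ is generated by $M_1$ as a Lie algebra.
\item Let $j+k\le c$, and let $\xi$ be a linear form on a finite-dimensional subspace $T\subseteq M_k$. For every $n$ there are $w_1,\dots,w_n\in M_j$ and linearly independent $w_1',\dots,w_n'\in M_{j+k}$ with $[x,w_l]=\xi(x)w_l'$ for all $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite-dimensional subalgebra $X$ of $M$ has a faithful finite-dimensional module $V$. Adding a trivial module, we can assume that all $V_i$ are non-zero. Then $\un(V)$ is generated in degree $1$, and it embeds into $M$ over $X$.

(2) Let $X$ be the subalgebra generated by $T$. Extend $\xi$ by zero on the components of $X$ of degree greater than $k$. Then $\xi$ vanishes on brackets and $p$-th powers. So $xw_l=\xi(x)w_l'$ and $xw_l'=0$ define a module with basis $w_1,w_1',\dots,w_n,w_n'$, in degrees $j$ and $j+k$. Embed the semidirect product into $M$ over $X$.
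\end{proof}

By (2) the centre of $M$ is $M_c$. An automorphism of $M$ is \emph{scalar} if for some $\lambda\in K^*$ it multiplies each $M_i$ by $\lambda^i$. Scalar automorphisms are central in $\Aut(M)$. By (1), an automorphism is scalar as soon as it preserves every line in $M_1$.

\begin{lemma}\label{nonscalar}
Let $g\in\Aut(M)$ fix $M_c$ pointwise and not be scalar. Let $1\le j<c$, and let $T\subseteq M_j$ be a finite-dimensional subspace. Then there is $w\in M_j$ such that $w$ and $g^{-1}w$ are linearly independent modulo $T$.
\end{lemma}

\begin{proof}
Suppose not. Then $g^{-1}w\in Kw+T$ for all $w$ in a complement of $T$. Hence for some $\lambda\in K$ the map $g^{-1}-\lambda$ has finite rank on $M_j$. For $w$ in its kernel and $v\in M_{c-j}$ we have
\[[gv,w]=g[v,g^{-1}w]=[v,g^{-1}w]=\lambda[v,w].\]
So $gv-\lambda v$ centralizes a subspace of finite codimension in $M_j$. By Lemma \ref{generic}(2) it is zero. Thus $g$ acts as $\lambda$ on $M_{c-j}$, and $\lambda\ne0$.

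Choose $v\in M_1$ with $gv\notin Kv$. Since $1+(c-j)\le c$, Lemma \ref{generic}(2) gives $w\in M_{c-j}$ with $[v,w]=0$ and $[gv,w]\neq0$. But $\lambda[gv,w]=g[v,w]=0$, a contradiction.
\end{proof}

\section{$c$-nilpotent $p$-groups}

In this chapter $p$ is any prime and algebras are of kind {\bf R}. For a filtered group $A$ let $I_n(A)\subseteq\F_p[A]$ be spanned by the products $(a_1-1)\cdots(a_m-1)$ with $a_l\in A_{i_l}$ and $i_1+\dots+i_m\ge n$. We put $I_0(A)=\F_p[A]$.

\begin{fact}[\cite{Jen41,Laz54,Qui68}]\label{jennings}
The maps $aA_{i+1}\mapsto(a-1)+I_{i+1}(A)$ induce an isomorphism of graded algebras
\[U(\ov A)\longrightarrow\bigoplus_nI_n(A)/I_{n+1}(A).\]
\end{fact}

We recall the reason. These maps are additive and respect brackets and $p$-th powers, and their images generate the right-hand side. For finite $A$ the augmentation ideal is nilpotent, so both sides have dimension $|A|$. The general case follows by passing to direct limits.

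Let $W=W_0\supseteq\dots\supseteq W_{c+1}=0$ be a filtered vector space over $\F_p$, with associated graded space $\ov W$. The groups
\[T(W)_i=\{t\in\GL(W):(t-1)W_j\subseteq W_{i+j}\text{ for all }j\}\]
make $T(W)=T(W)_1$ a filtered group, and $\ov{T(W)}=\un(\ov W)$. A \emph{filtered $A$-module} is such a space with a homomorphism $A\to T(W)$. Then $\ov W$ is an $\ov A$-module. If $\ov W$ is faithful, then $A\to T(W)$ is an embedding.

\begin{lemma}\label{lift}
Every free $\ov A$-module has the form $\ov W$ for a filtered $A$-module $W$. If $W,W'$ are filtered $A$-modules and $\ov W$ is free, then every isomorphism $\ov W\to\ov{W'}$ is induced by an isomorphism of filtered $A$-modules.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_kV(\ov A,d_k)$. Put $W^*=\bigoplus_k\F_p[A]/I_{c+1-d_k}(A)$, where the filtration of the $k$-th summand is shifted by $d_k$. By Fact \ref{jennings} we have $\ov{W^*}=V$.

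Suppose $W$ is a filtered module and $\theta:V\to\ov W$ is an isomorphism. Lift the image of the $k$-th generator to an element of $W_{d_k}$. This element is annihilated by $I_{c+1-d_k}(A)$. So we get a filtered homomorphism $W^*\to W$ that induces $\theta$. It is an isomorphism, since the filtrations have finite length. Applying this to $W$ and to $W'$ proves the second assertion.
\end{proof}

\begin{theorem}\label{gramal}
Let $B$ be a common subgroup of filtered groups $A$ and $C$. Then the natural map
\[\ov A\otimes_{\ov B}\ov C\longrightarrow\ov{A\otimes_BC}\]
is an isomorphism. In particular $A$ and $C$ embed into $A\otimes_BC$.
\end{theorem}

\begin{proof}
Write $D=A\otimes_BC$ and $H=\ov A\otimes_{\ov B}\ov C$. Let $D_i'\subseteq D_i$ be the preimage of the $i$-th component of the image of $H$. The $D_i'$ form a filtration of $D$ with $A_i,C_i\subseteq D_i'$. By minimality $D_i'=D_i$. So the map is surjective.

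Let $V=V(H,0)$. By Theorem \ref{nf}(1) and Lemma \ref{freemod} it is free over $\ov A$, over $\ov C$ and over $\ov B$. By Lemma \ref{lift} there are a filtered $A$-module $W$ and a filtered $C$-module $W'$ with $\ov W=V=\ov{W'}$. By the same lemma the identity of $V$ is induced by an isomorphism $W\to W'$ of filtered $B$-modules. So $A$ and $C$ both act on $W$, and the two actions agree on $B$. This gives a homomorphism $D\to T(W)$. The composition $H\to\ov D\to\un(V)$ is the given action on $\ov A$ and on $\ov C$, hence on $H$. This action is faithful, so $H\to\ov D$ is injective.
\end{proof}

Thus the finite filtered groups have a generic limit $G$. We call it the \emph{generic $p$-group of class $c$}. It is $\aleph_0$-categorical, and for $p>c$ it is the group of \cite{Bau16}.

\begin{cor}\label{grG}
$\ov G$ is the generic algebra of kind {\bf R}. The filtration of $G$ is its lower central series, and $G_c$ is the centre.
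\end{cor}

\begin{proof}
Let $B\subseteq A$ be finite algebras with $B\subseteq\ov G$. Choose a finite subgroup $X\subseteq G$ with $B\subseteq\ov X$. Put $H=\ov X\otimes_BA$ and $V=V(H,0)$. By Lemmas \ref{freemod} and \ref{lift} we have $V=\ov W$ for a filtered $X$-module $W$. Embed $T(W)$ into $G$ over $X$. This embeds $H\subseteq\un(V)$ into $\ov G$ over $\ov X$, hence $A$ over $B$. The other assertions follow from Lemma \ref{generic}.
\end{proof}

In particular every automorphism of the pure group $G$ preserves the filtration.

\section{Normal subgroups}

Now let $c\ge2$, and let $\Omega$ be the generic algebra of kind {\bf L} or the generic group $G$. In both cases $\ov\Omega$ is a generic algebra. Put $Z=\Omega_c$, and let $N$ be the pointwise stabilizer of $Z$ in $\Aut(\Omega)$. Let $S$ be the group of those $g\in\Aut(\Omega)$ for which $\ov g$ is scalar. For $\Omega=G$ the automorphisms with $\ov g=1$ stabilize a normal series of length $c$, so they form a nilpotent group. Hence $S$ is nilpotent-by-cyclic in this case.

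A structure $Y$ is \emph{finite over $Z$} if $Y_c=Z$ and $Y/Z$ is finitely generated. As closed sets we take the substructures of $\Omega$ that are finite over $Z$. With the map $A\mapsto\ov A\subseteq\ov\Omega$ they satisfy the assumptions at the beginning of Chapter 3.

\begin{lemma}\label{overZ}
Let $X$ be closed, and let $Y\supseteq X$ be a structure that is finite over $Z$. Then $Y$ embeds into $\Omega$ over $X$. Every isomorphism between closed sets extends to an automorphism of $\Omega$.
\end{lemma}

\begin{proof}
Choose a finitely generated $Y'\subseteq Y$ that generates $Y$ together with $Z$. Then $X'=Y'\cap X$ contains $Y'\cap Z$ and generates $X$ together with $Z$. Embed $Y'$ into $\Omega$ over $X'$. Since $Z$ is central, this map and the identity of $Z$ combine to a homomorphism $\iota:Y\to\Omega$ over $X$. The map $\ov\iota$ is injective in degrees less than $c$, and it is the identity in degree $c$. So $\iota$ is an embedding. The second assertion follows by back and forth.
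\end{proof}

Let $E\subseteq A,C$ be closed and $D=A\otimes_EC$. The space $D_c$ contains $Z$. For each linear retraction $\pi:D_c\to Z$ the quotient $D_\pi=D/\ker\pi$ is finite over $Z$ and contains $A$ and $C$. The freedom in the choice of $\pi$ is the reason why stationarity fails.

\begin{definition}
For closed sets we write $A\ind_EC$ if the natural map
\[\ov{AE}\otimes_{\ov E}\ov{CE}\longrightarrow\ov\Omega\]
is injective in all degrees less than $c$.
\end{definition}

By Theorem \ref{gramal} this says that the free amalgam of $AE/Z$ and $CE/Z$ over $E/Z$, formed in length $c-1$, embeds naturally into $\Omega/Z$. So it is the relation of \cite{Bau16}, taken modulo the centre.

\begin{theorem}\label{isfree}
$\ind$ is a free independence relation.
\end{theorem}

\begin{proof}
{\bf Inv} and {\bf Sym} are clear, and {\bf Int} follows from Theorem \ref{nf}(1).
\begin{description}
\item[Mon, Trans] We work in $\Omega/Z$. Let $E\subseteq A$ and $E\subseteq C\subseteq C'$. Then
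\[A\otimes_EC'=(A\otimes_EC)\otimes_CC',\]
and $A\otimes_EC$ embeds into this structure. So $A\otimes_EC'$ embeds naturally into $\Omega/Z$ if and only if both $A\otimes_EC$ and $AC\otimes_CC'$ do.

\item[Ex] Choose any retraction $\pi$ and embed $(AE\otimes_ECE)_\pi$ into $\Omega$ over $CE$. By Lemma \ref{overZ} the resulting embedding of $AE$ extends to an element of $N_E$.

\item[Free] By Theorem \ref{nf}(2) the algebra $\ov P\otimes_{\ov E}\ov Q$ embeds into $\ov{PB}\otimes_{\ov B}\ov{QB}$. The latter maps injectively to $\ov\Omega$ in degrees less than $c$.

\item[Am] Identify $B$ with $aB$ by means of $a$, and form the abstract amalgam
\[D=BP\otimes_B(aB)Q.\]
By Theorems \ref{nf}(2) and \ref{gramal} the structure $D'=P\otimes_EQ$ embeds into $D$. Let $\theta:D'\to\Omega$ be the natural map. Since $P\ind_EQ$, its kernel lies in $D'_c$, and it induces an isomorphism $D'/\ker\theta\to PQ$. On $D_c'$ the map $\theta$ is a retraction onto $Z$. Extend it to a retraction $\pi:D_c\to Z$. Then $D_\pi$ contains $BP$, $(aB)Q$ and $PQ$. Embed $D_\pi$ into $\Omega$ over $PQ$. By Lemma \ref{overZ} the resulting embeddings of $BP$ and $(aB)Q$ extend to elements $b\in N_P$ and $b'\in N_Q$. By construction $b=b'a$ on $B$.\qedhere
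\end{description}
\end{proof}

\begin{lemma}\label{separating}
Every $g\in N\setminus S$ is separating.
\end{lemma}

\begin{proof}
Let $D\subseteq F$ be closed. For $1\le i<c$, Lemma \ref{nonscalar} gives $w_i\in\ov\Omega_{c-i}$ such that $w_i$ and $w_i'=\ov g^{\,-1}w_i$ are linearly independent modulo $\ov D$. Choose a closed $C\supseteq D$ such that $\ov C$ contains all $w_i$ and $w_i'$. The subspace
\[Z'=\sum_{i<c}\big([\ov D_i,w_i]+[\ov D_i,w_i']\big)\]
of $Z$ is finite-dimensional. Let $(x_{ik})_k$ be a basis of $\ov F_i$ modulo $\ov D_i$.

By Theorems \ref{nf}(3) and \ref{gramal}, the finitely many elements $[x_{ik},w_i]$ and $[x_{ik},w_i']$ of $(F\otimes_DC)_c$ are linearly independent modulo $Z$. As $Z$ has infinite dimension, some retraction $\pi$ maps them to elements that are linearly independent modulo $Z'$. Embed $(F\otimes_DC)_\pi$ into $\Omega$ over $C$. The resulting embedding of $F$ extends to some $b\in N_D$.

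Suppose that $x,y\in\ov{bF}$ have degree $i<c$ and $\ov gx=y$. Since $g$ fixes $Z$,
\[[y,w_i]=\ov g[x,w_i']=[x,w_i'].\]
Expand $x$ and $y$ modulo $\ov D_i$ in the basis $(\ov bx_{ik})_k$, and read this equation modulo $Z'$. By the choice of $\pi$ all coefficients vanish. So $x,y\in\ov D$, and $y\in\ov D\cap\ov g\ov D$. In degree $c$ both sides of the required equality are $Z$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) The first assertion follows from Theorems \ref{twelve} and \ref{isfree} and Lemma \ref{separating}. By {\bf Ex} and {\bf Int}, every line in $\ov\Omega_1$ has infinitely many images under $N$, while $S$ preserves all these lines. So $N/(N\cap S)$ is infinite and simple, hence not abelian. Thus $[N,N]\not\subseteq S$, and the first assertion shows that $N$ is perfect.

(2) Let $H$ be normal in $\Aut(\Omega)$ and $h\in H\setminus S$. The commutators $[h,n]$ with $n\in N$ lie in $H\cap N$. By (1) it suffices to find one outside $S$. Suppose there is none. Since scalar automorphisms are central, $n\mapsto[\ov h,\ov n]$ is then a homomorphism from $N$ to an abelian group. It is trivial, because $N$ is perfect. So $\ov h$ commutes with all $\ov n$.

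Choose $v\in\ov\Omega_1$ with $\ov hv\notin Kv$. Let $E$ be generated by $Z$ and a representative of $v$, so that $\ov E_1=Kv$. Let $A\supseteq E$ be closed with $\ov hv\in\ov A$. By {\bf Ex} there is $n\in N_E$ with $nA\ind_EA$. Then $\ov n\ov hv=\ov h\ov nv=\ov hv$ lies in $\ov{nA}\cap\ov A=\ov E$, a contradiction.

(3) By Lemma \ref{overZ} every linear automorphism of $Z$ extends to $\Omega$.
\end{proof}

Rosenberg \cite{Ros58} showed that the general linear group of a space of countably infinite dimension has a largest proper normal subgroup. It consists of the maps that differ from a scalar by a map of finite rank. Hence we obtain:

\begin{cor}
$\Aut(\Omega)$ has a largest proper normal subgroup. It consists of the automorphisms whose restriction to the centre differs from a scalar by a map of finite rank.
\end{cor}

For Lie algebras the Main Theorem takes the following form.

\begin{cor}
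Let $M$ be the generic $c$-nilpotent graded Lie algebra over a countable field $K$, where $c\ge2$. The normal subgroups of $\Aut(M)$ are exactly the groups of scalar automorphisms and the preimages of the normal subgroups of $\GL(M_c)$. The group $N$ is perfect, its centre is $\{\lambda\in K:\lambda^c=1\}$, and it is simple modulo its centre.
\end{cor}

\begin{remark}\label{nostat}
No stationary independence relation exists over $Z$. We show this for the Lie algebra $M$. Take commuting, linearly independent $y,y'\in M_1$, and put $E=Ky+Z$ and $C=E+Ky'$. Some $n\in N_E$ maps $y'$ to $y'+y$, and so $nC=C$. Choose $x\in M_{c-1}$ with $[x,y]\ne0$. If there were such a relation, we could assume that $x$ is independent from $C$ over $E$. Then so is $nx$, and stationarity gives
\[[nx,y']=[x,y']=[nx,y'+y].\]
Hence $[x,y]=[nx,y]=0$, a contradiction.
\end{remark}

\section{Partial automorphisms and ample generics}

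In this chapter $K$ is finite. A class of finite structures has the \emph{Hrushovski property} if every member $A$ embeds into a member $A^*$ such that every isomorphism between substructures of $A$ extends to an automorphism of $A^*$.

\begin{theorem}\label{eppa}
For all $c$ and $p$, the finite filtered groups and the finite graded Lie algebras of length $c$ have the Hrushovski property.
\end{theorem}

\begin{proof}
Let $A$ be a finite filtered group. By Lemma \ref{lift} there is a filtered $A$-module $W$ with $\ov W=V(\ov A,0)$. Then $A$ embeds into $A^*=T(W)$.

Let $\sigma:B\to B'$ be an isomorphism between filtered subgroups of $A$. We make $W$ a filtered $B$-module in two ways, by the inclusion and by $\sigma$. By Lemma \ref{freemod} the two associated $\ov B$-modules are free and isomorphic. By Lemma \ref{lift} there is an automorphism $t$ of the filtered space $W$ with $tbt^{-1}=\sigma(b)$ for all $b\in B$. Conjugation by $t$ is an automorphism of $A^*$ that extends $\sigma$.

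For an algebra $A$ take $A^*=\un(V(A,0))$. Here Lemma \ref{freemod} gives $t$ directly.
\end{proof}

A Polish group has \emph{ample generics} if for every $n$ it has a comeagre orbit under simultaneous conjugation on its $n$-th power.

\begin{fact}[\cite{KR07}]\label{kr}
Let $\Omega$ be the limit of a \Frai\ class of finite structures. Suppose that for every $n$ the members of the class equipped with $n$ partial automorphisms have the joint embedding property, and contain a cofinal subclass with the amalgamation property. Then $\Aut(\Omega)$ has ample generics. In a Polish group with ample generics, every subgroup of index less than $2^{\aleph_0}$ is open, and every homomorphism into a separable topological group is continuous.
\end{fact}

\begin{cor}
Let $\Omega$ be the generic $p$-group of class $c$, or the generic $c$-nilpotent graded Lie algebra over a finite field. Then $\Aut(\Omega)$ has ample generics. Hence it has the small index property and automatic continuity.
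\end{cor}

\begin{proof}
By Theorem \ref{eppa} the structures with $n$ total automorphisms form a cofinal subclass. Automorphisms of $A$ and $C$ that restrict to the same automorphism of $B$ induce an automorphism of $A\otimes_BC$. So by Theorems \ref{nf} and \ref{gramal} this subclass has the amalgamation property. The case of trivial $B$ gives joint embedding. Now apply Fact \ref{kr}.
\end{proof}

\begin{thebibliography}{DMRS26}

\bibitem[Bau04]{Bau04} A.~Baudisch, \emph{More \Frai\ limits of nilpotent groups of finite exponent}, Bull. London Math. Soc. 36 (2004), 613--622.

\bibitem[Bau16]{Bau16} A.~Baudisch, \emph{Free amalgamation and automorphism groups}, J. Symb. Log. 81 (2016), 936--947; arXiv:1406.1130.

\bibitem[Ber78]{Ber78} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem[BSWY26]{BSWY26} T.~Bernert, R.~Sullivan, J.~Winkel and S.~Yang, \emph{Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers}, arXiv:2603.27890.

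\bibitem[Bir37]{Bir37} G.~Birkhoff, \emph{Representability of Lie algebras and Lie groups by matrices}, Ann. of Math. 38 (1937), 526--532.

\bibitem[CKT21]{CKT21} F.~Calderoni, A.~Kwiatkowska and K.~Tent, \emph{Simplicity of the automorphism groups of order and tournament expansions of homogeneous structures}, J. Algebra 580 (2021), 43--62.

\bibitem[Con17]{Con17} G.~Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. 82 (2017), 648--671.

\bibitem[DMRS23]{DMRS23} C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora, \emph{Model-theoretic properties of nilpotent groups and Lie algebras}, arXiv:2310.17595.

\bibitem[DMRS26]{DMRS26} C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora, \emph{Shirshov's amalgamated free product and generic nilpotent groups}, arXiv:2609.05789.

\bibitem[EGT16]{EGT16} D.~M.~Evans, Z.~Ghadernezhad and K.~Tent, \emph{Simplicity of the automorphism groups of some Hrushovski constructions}, Ann. Pure Appl. Logic 167 (2016), 22--48.

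\bibitem[Hal59]{Hal59} P.~Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959), 305--319.

\bibitem[Hig64]{Hig64} G.~Higman, \emph{Amalgams of $p$-groups}, J. Algebra 1 (1964), 301--305.

\bibitem[Jen41]{Jen41} S.~A.~Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem[KR07]{KR07} A.~S.~Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007), 302--350.

\bibitem[Las92]{Las92} D.~Lascar, \emph{Les automorphismes d'un ensemble fortement minimal}, J. Symb. Log. 57 (1992), 238--251.

\bibitem[Laz54]{Laz54} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

\bibitem[LMW26]{LMW26} G.~Leoni, C.~Mart\'{\i}nez-P\'erez and T.~Weigel, \emph{Generalising a theorem of Lichtman}, arXiv:2606.27528.

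\bibitem[Li19]{Li19} Y.~Li, \emph{Automorphism groups of homogeneous structures with stationary weak independence relations}, arXiv:1911.08540.

\bibitem[MT11]{MT11} D.~Macpherson and K.~Tent, \emph{Simplicity of some automorphism groups}, J. Algebra 342 (2011), 40--52.

\bibitem[Mai89]{Mai89} B.~J.~Maier, \emph{On nilpotent groups of exponent $p$}, J. Algebra 127 (1989), 279--289.

\bibitem[M\"ul16]{Mue16} I.~M\"uller, \emph{\Frai\ structures with universal automorphism groups}, J. Algebra 463 (2016), 134--151.

\bibitem[Qui68]{Qui68} D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem[Ros58]{Ros58} A.~Rosenberg, \emph{The structure of the infinite general linear group}, Ann. of Math. 68 (1958), 278--294.

\bibitem[Shi62]{Shi62} A.~I.~Shirshov, \emph{On a hypothesis in the theory of Lie algebras}, Sibirsk. Mat. Zh. 3 (1962), 297--301.

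\bibitem[TZ13]{TZ13} K.~Tent and M.~Ziegler, \emph{On the isometry group of the Urysohn space}, J. London Math. Soc. 87 (2013), 289--303.

\end{thebibliography}

\end{document}
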